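# Optimal Acceleration of Variance-Reduced Stochastic Gradient Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driggs, Ehrhardt and Schönlieb showed that every gradient estimator with their MSEB property can be accelerated without negative momentum, but their rates depend suboptimally on the number $n$ of functions. We remove this loss under the same hypothesis. Adding a large multiple of a stochastic gradient difference to their search direction replaces the variance constant in the rates by its square root. With batch size one, SAGA, SVRG, SARAH and SARGE then all need $\mathcal O((n+\sqrt{n\kappa})\log(1/\epsilon))$ gradient evaluations on strongly convex problems. If the estimator is occasionally reset, the framework is optimal up to an absolute constant for every $n$, every condition number and every non-trivial accuracy. We show this by proving a matching lower bound for arbitrary randomised algorithms. In particular, the $n\log\log n$ term in the best known bound for convex finite sums is necessary.

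## 1 Introduction

This paper concerns the problem
$$
\min_{x\in\mathbb R^m}\ F(x)=f(x)+g(x),\qquad f=\frac1n\sum_{i=1}^n f_i . \tag{1}
$$
Each $f_i$ is convex and has an $L$-Lipschitz gradient. The function $g$ is proper, lower semicontinuous and $\mu$-strongly convex, where $\mu\ge0$, and $F$ has a minimiser $x^*$. We write $\kappa=L/\mu$, with $\kappa=\infty$ when $\mu=0$. If the starting point lies within distance $R$ of $x^*$ and the target accuracy is $\epsilon$, we put $X=LR^2/\epsilon$. Cost is measured in evaluations of single components $\nabla f_i$.

**Variance Reduction.** Let $J_k$ be a uniformly random subset of $\{1,\dots,n\}$ of size $b$, and let $p\ge1$. SAGA [7] and loopless SVRG [13, 15] estimate $\nabla f(x_{k+1})$ by
$$
\widetilde\nabla_{k+1}=\frac1b\sum_{j\in J_k}\big(\nabla f_j(x_{k+1})-\phi_k^j\big)+\frac1n\sum_{i=1}^n\phi_k^i,\qquad \phi_0^i=\nabla f_i(x_0).
$$
SAGA then overwrites $\phi^j$ with $\nabla f_j(x_{k+1})$ for $j\in J_k$, and we set $p=n/b$ for it. SVRG overwrites all entries together with probability $1/p$, so it stores one point instead of a table.

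**Variance Reduction with Bias.** Put $\Delta_k^i=\nabla f_i(x_{k+1})-\nabla f_i(x_k)$. Loopless SARAH [21] returns $\nabla f(x_{k+1})$ with probability $1/p$, and $\widetilde\nabla_k+\frac1b\sum_{j\in J_k}\Delta_k^j$ otherwise. SARGE [9] has $p=n/b$ and returns
$$
\widetilde\nabla_{k+1}=\Big(1-\frac1p\Big)\widetilde\nabla_k+\frac1b\sum_{j\in J_k}(s_k^j-\psi_k^j)+\frac1n\sum_{i=1}^n\psi_k^i,\qquad s_k^i=\nabla f_i(x_{k+1})-\Big(1-\frac1p\Big)\nabla f_i(x_k).
$$
It starts from $\psi_0^i=\nabla f_i(x_0)/p$ and overwrites $\psi^j$ with $s_k^j$ for $j\in J_k$.

**Acceleration.** Katyusha [1] reaches the complexity $\mathcal O((n+\sqrt{n\kappa})\log(1/\epsilon))$ by pulling each iterate towards the SVRG snapshot, a device called negative momentum. Driggs, Ehrhardt and Schönlieb [8] gave a framework that needs no such point and covers all four estimators above. After tuning $b$ and $p$, however, their bounds scale as $n^{2/3}\sqrt\kappa$ for SAGA and SVRG, and as $n\sqrt\kappa$ for SARAH and SARGE. They asked whether some other estimator gives a better dependence on $n$ within their framework.

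**Lower Bounds.** For $\mu=0$, the best known upper bound is $\mathcal O(n\log\log n+\sqrt{nX})$ [22, 6, 23], while the best known lower bound is $\Omega(n+\sqrt{nX})$ [24]. The two disagree near the accuracy $\epsilon=LR^2/n$. For $\kappa\ll n$, the sharp lower bounds we know of apply only to restricted classes of algorithms [11, 10].

**Contributions.** For $n,\kappa,X\ge1$, define
$$
\mathcal N(n,\kappa,X)=n+n\ln\frac{\ln 2n}{\ln(2n/Y)}+\sqrt{n\min\{X,\kappa\}}+\frac{n\ln_+(X/\kappa)}{\ln(1+\sqrt{n/\kappa})},\qquad Y=\min\{n,\kappa,X\}, \tag{2}
$$
where the last term is zero if $X\le\kappa$. We prove the following.

1. A correction to the search direction of [8] gives every MSEB estimator an accelerated rate governed by the square root of its variance constant. This answers the question above.
2. With this correction and occasional resets, each of SAGA, SVRG, SARAH and SARGE solves (1) with $\mathcal O(\mathcal N(n,\kappa,X))$ evaluations. Rates of this order were known for SVRG [22]. We know of no earlier optimal rate for the two biased estimators on convex problems.
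3. Every randomised algorithm needs $\Omega(\mathcal N(n,\kappa,X))$ queries, even with access to the proximal operators of the $f_i$. In particular, for $\mu=0$ and $X\ge n$ the complexity of (1) is of order exactly $n\log\log n+\sqrt{nX}$.

**Roadmap.** Section 2 states the algorithm and the theorems, and Section 3 discusses earlier work. Section 4 collects standard facts. Section 5 proves the upper bounds, Section 6 applies them to the four estimators, and Section 7 proves the lower bound. Two routine calculations are left to the appendices.

## 2 Algorithm and Main Results

An estimator is started at a point $x_0$ with $\widetilde\nabla_0=\nabla f(x_0)$. It then receives points $x_1,x_2,\dots$, each determined by the past. We write $\mathbb E_k$ for expectation given $x_{k+1}$ and everything before it, and we set
$$
e_k=\widetilde\nabla_k-\nabla f(x_k),\qquad V_k=\frac1n\sum_{i=1}^n\mathbb E\|\Delta_k^i\|^2 .
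$$
All random vectors are assumed square integrable, which is automatic for the four estimators above. The following hypothesis is that of [8], with the initialisation made explicit.

**Definition 1.** An estimator has the *MSEB*$(M_1,M_2,\rho_M,\rho_B,\rho_F)$ *property*, where $M_1,M_2\ge0$ and $\rho_M,\rho_B,\rho_F\in(0,1]$, if for every such sequence of points
$$
\mathbb E_k e_{k+1}=(1-\rho_B)e_k,\qquad \mathbb E\|e_{k+1}\|^2\le\mathcal M_k,
$$
for some numbers $\mathcal M_k$ that satisfy $\mathcal M_{-1}=0$ and
$$
\mathcal M_k\le(1-\rho_M)\mathcal M_{k-1}+M_1V_k+M_2\sum_{\ell=0}^k(1-\rho_F)^{k-\ell}V_\ell .
$$

We use the constants
$$
\Theta_2=\frac{M_1\rho_F+2M_2}{\rho_M\rho_F},\qquad
\Theta=1+\frac{\max\{\rho_M,4\rho_B\}}{\rho_B^2}\,\Theta_2+\frac{(1-\rho_B)^2}{b\rho_B^2},\qquad
\rho=\min\{\rho_M,\rho_F\}.
$$

**Proposition 1.** *SAGA, SVRG, SARAH and SARGE have the MSEB property with $\Theta\le1+253p^2/b$ and $\rho\ge1/(2p)$.*

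The proof is in Appendix A.

> **Algorithm 1 (Acceleration with gradient extrapolation).**
> Take $x_0=y_0=z_0\in\operatorname{dom}g$, an MSEB estimator, and positive sequences $a_k$ and $\theta_k$. Put $A_0=1$, $A_{k+1}=A_k+a_k$, $B_k=L+\mu A_k$, $\tau_k=a_k/A_{k+1}$ and $\gamma_k=a_k/B_k$. For $k=0,1,\dots$:
>
> 1. $x_{k+1}=\tau_kz_k+(1-\tau_k)y_k$.
> 2. Compute $\widetilde\nabla_{k+1}$ and $\delta_{k+1}=\frac1b\sum_{j\in J_k}\Delta_k^j$.
> 3. $G_{k+1}=\widetilde\nabla_k+\rho_B^{-1}(\widetilde\nabla_{k+1}-\widetilde\nabla_k)+(\theta_k+1-\rho_B^{-1})\,\delta_{k+1}$.
> 4. $z_{k+1}=\operatorname{prox}_{\gamma_kg}(z_k-\gamma_kG_{k+1})$.
> 5. $y_{k+1}=\tau_kz_{k+1}+(1-\tau_k)y_k$.

Steps 1, 4 and 5 are those of [8], where $G_{k+1}=\widetilde\nabla_{k+1}$. For an unbiased estimator, Step 3 reduces to $G_{k+1}=\widetilde\nabla_{k+1}+\theta_k\delta_{k+1}$. The set $J_k$ may be the estimator's own mini-batch.

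Fix $\omega\ge\sqrt\Theta$ and let $\nu=\max\{\omega,2/\rho\}$. The *standard schedule* is
$$
\theta_k=\omega,\qquad a_k=\min\Big\{\frac{A_k}{\nu},\ \sqrt{\frac{A_kB_k}{8\omega L}}\Big\}. \tag{3}
$$
Write $K_0=2(F(x_0)-F(x^*))+L\|x_0-x^*\|^2$.

**Theorem 2 (Acceleration Without Strong Convexity).** *Run Algorithm 1 with an MSEB estimator and the schedule (3). For every $T>T_0=\lceil2\nu\ln\nu\rceil$,*
$$
\mathbb EF(y_T)-F(x^*)\le\frac{40\,\omega K_0}{(T-T_0)^2}.
$$

**Theorem 3 (Acceleration With Strong Convexity).** *In the same setting, if $\mu>0$, then for every $T$*
$$
\mathbb EF(y_T)-F(x^*)+\frac\mu2\,\mathbb E\|z_T-x^*\|^2\le K_0\Big(1+\min\Big\{\sqrt{\frac{\mu}{8\omega L}},\ \frac1\nu\Big\}\Big)^{-T}.
$$

**Remark 1.** In the two main theorems of [8], the role of $\omega$ is played by a constant $c\ge16\Theta_1\Theta_2$, where $\Theta_1=1+8(1-\rho_B)/(\rho_B^2\rho_M)$. For an unbiased estimator this means $c\ge16\Theta_2$, whereas we may take $\omega=\sqrt{1+4\Theta_2}$.

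Theorems 2 and 3 lose logarithmic factors at low accuracy and when $\kappa\ll\omega$, because the weights $A_k$ may not grow faster than the estimator forgets. To *reset* the estimator is to start it afresh at the current point $x_k$, leaving $x_k,y_k,z_k$ unchanged.

The *reset schedule* runs in epochs of $\lfloor\omega/2\rfloor$ iterations. Let $A$ and $B$ be the values of $A_k$ and $B_k$ at the start of an epoch. If $LA/B\le\omega/64$, run the epoch with
$$
a_k=a=\Big(\frac{A^2B}{8\omega^2L}\Big)^{1/3},\qquad\theta_k=\frac{A_k}{a}, \tag{4}
$$
and then reset the estimator. The first time the test fails, switch to (3) for good.

**Theorem 4 (Acceleration With Resets).** *Let $0\le\mu\le L$, $\|\bar x-x^*\|\le R$ and $0<\epsilon\le LR^2$. Run Algorithm 1 from $x_0=\operatorname{prox}_{g/L}(\bar x-\nabla f(\bar x)/L)$ with an MSEB estimator, $\omega\ge\max\{\sqrt\Theta,2/\rho\}$, and the reset schedule. Then $\mathbb EF(y_T)-F(x^*)\le\epsilon$ for some $T=\mathcal O(\mathcal N(\omega,\kappa,X))$, after at most $4T/\omega$ resets.*

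Neither schedule depends on $R$ or $\epsilon$, and all implied constants in this paper are absolute.

For the lower bound, a *query* returns either $(f_i(x),\nabla f_i(x))$ or $\operatorname{prox}_{tf_i}(x)$, for any $i$, $x$ and $t>0$. An algorithm knows $g$ and all parameters. Its queries and output may be arbitrary measurable functions of a random seed and the earlier answers.

**Theorem 5 (Lower Bound).** *Let $n\ge2$, $0\le\mu\le L$ and $0<\epsilon\le LR^2/512$. Suppose that, on every instance of (1) in every dimension with $g=\frac\mu2\|\cdot\|^2$ and $\|x^*\|\le R$, an algorithm makes at most $N$ queries in expectation and returns $\hat x$ with $\mathbb EF(\hat x)-F(x^*)\le\epsilon$. Then $N=\Omega(\mathcal N(n,\kappa,X))$.*

The idea behind the upper bounds is as follows. The errors of the estimator enter the analysis with size about $\Theta V_k$. The conditional mean of $G_{k+1}$ is $\nabla f(x_{k+1})+\theta(\nabla f(x_{k+1})-\nabla f(x_k))$. The second term contributes a telescoping Bregman divergence and a *negative* term proportional to $\theta V_k$, at the cost of a new error of size $\theta^2V_k$. The errors are absorbed when $\gamma\tau L(\Theta+\theta^2)\lesssim\theta$. The choice $\theta=1$ gives the restriction $\gamma\tau L\lesssim1/\Theta$ of [8], and the choice $\theta=\sqrt\Theta$ gives ours.

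## 3 Related Work

Katyusha [1], Varag [16] and VRADA [22] accelerate SVRG through negative momentum, and a recent single-loop method of this kind is [19]. VRADA introduced the doubly exponential initial phase that costs $n\log\log n$, and our reset schedule is modelled on it. SSNM [27] accelerates SAGA by storing a point for each component. Catalyst [18] applies to many methods but loses a logarithm. RECAPP [6] removes that logarithm by multilevel Monte Carlo and obtains the VRADA rate with an SVRG inner loop.

Extrapolating gradients is not new. It is the basis of the methods GEM and RGEM of Lan and Zhou [17]. RGEM attains the optimal dependence on $n$ and $\kappa$ for $\kappa\ge n$, but keeps a point and a gradient for every component. In continuous time the extrapolation term is Hessian-driven damping [3, 4], which has recently been combined with variance reduction and preconditioning in [25]. Related corrections appear in optimistic acceleration [14], in stochastic gradient extrapolation [12], and in MARS [26]. Our contribution is to use the correction, with a weight of order $\sqrt\Theta$, to absorb the error of an arbitrary MSEB estimator. Lemma 6 below is the usual linear coupling argument [2, 8].

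Woodworth and Srebro [24] proved the lower bound $\Omega(n+\sqrt{nX})$ for randomised algorithms, together with its strongly convex analogue for $\kappa\gtrsim n$. We borrow their use of hidden random directions, and the chains in Lemma 13 are a variant of theirs. The last term of (2) for $\kappa\ll n$ was identified by Hannah, Liu, O'Connor and Yin [11], who proved it necessary for a class of oblivious linear algorithms. See [10] for linear-span algorithms. To our knowledge, the second term of (2) has not appeared in a lower bound before.

## 4 Preliminaries

Let $D_f(y,x)=f(y)-f(x)-\langle\nabla f(x),y-x\rangle$. We use five standard facts; see [20, 5, 8].

**(P1)** We have $0\le D_f(y,x)\le\frac L2\|y-x\|^2$ and
$$
\frac1n\sum_{i=1}^n\|\nabla f_i(x)-\nabla f_i(y)\|^2\le L\langle\nabla f(x)-\nabla f(y),x-y\rangle .
$$

**(P2)** If $z^+=\operatorname{prox}_{\gamma g}(z-\gamma G)$, then for every $u$
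$$
\gamma\big(\langle G,z^+-u\rangle+g(z^+)-g(u)\big)\le\tfrac12\|z-u\|^2-\tfrac{1+\mu\gamma}2\|z^+-u\|^2-\tfrac12\|z^+-z\|^2 .
$$

**(P3)** If $x_0=\operatorname{prox}_{g/L}(\bar x-\nabla f(\bar x)/L)$, then $K_0\le L\|\bar x-x^*\|^2$. This follows from (P1) and (P2).

**(P4)** For fixed vectors $u_1,\dots,u_n$ with mean $\bar u$,
$$
\mathbb E\Big\|\frac1b\sum_{j\in J_k}u_j-\bar u\Big\|^2\le\frac1{bn}\sum_{i=1}^n\|u_i\|^2 .
$$

**(P5)** If $h$ is proper, convex and lower semicontinuous, its Moreau envelope $x\mapsto\min_y\{h(y)+\frac12\|x-y\|^2\}$ is convex and has the $1$-Lipschitz gradient $x-\operatorname{prox}_h(x)$. This gradient equals $s$ exactly when $s\in\partial h(x-s)$.

## 5 The Acceleration Framework

Throughout this section we write
$$
\mathcal E_k=A_k\big(F(y_k)-F(x^*)\big)+\frac{B_k}2\|z_k-x^*\|^2,\qquad Q_k=D_f(x^*,x_k),
$$
$$
\xi_{k+1}=G_{k+1}-\nabla f(x_{k+1}),\qquad d_k=\nabla f(x_{k+1})-\nabla f(x_k).
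$$

**Lemma 6 (One-Iteration Progress).** *If $8La_k^2\le A_kB_k$, then*
$$
\mathcal E_{k+1}\le\mathcal E_k-a_kQ_{k+1}-a_k\langle\xi_{k+1},z_k-x^*\rangle+\frac{a_k^2}{B_k}\|\xi_{k+1}\|^2-\frac{B_k}8\|z_{k+1}-z_k\|^2 .
$$

*Proof.* Let $l$ be the linearisation of $f$ at $x_{k+1}$. The updates give $A_{k+1}y_{k+1}=A_ky_k+a_kz_{k+1}$ and $y_{k+1}-x_{k+1}=\tau_k(z_{k+1}-z_k)$. By (P1) and the convexity of $g$,
$$
A_{k+1}F(y_{k+1})\le A_k(l+g)(y_k)+a_k(l+g)(z_{k+1})+\frac{La_k^2}{2A_{k+1}}\|z_{k+1}-z_k\|^2 .
$$
The last coefficient is at most $B_k/16$. We also have $l(y_k)\le f(y_k)$ and
$$
l(z_{k+1})=f(x^*)-Q_{k+1}+\langle G_{k+1}-\xi_{k+1},z_{k+1}-x^*\rangle .
$$
Add $B_k$ times (P2) with $u=x^*$, and use $B_k(1+\mu\gamma_k)=B_{k+1}$. This gives
$$
\mathcal E_{k+1}\le\mathcal E_k-a_kQ_{k+1}-a_k\langle\xi_{k+1},z_{k+1}-x^*\rangle-\tfrac7{16}B_k\|z_{k+1}-z_k\|^2 .
$$
Finally, Young's inequality gives
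$$
-a_k\langle\xi_{k+1},z_{k+1}-z_k\rangle\le\frac{a_k^2}{B_k}\|\xi_{k+1}\|^2+\frac{B_k}4\|z_{k+1}-z_k\|^2 .\qquad\square
$$

The next two lemmas treat the two terms that contain $\xi_{k+1}$.

**Lemma 7 (Noise Bound).** *We have $\mathbb E_k\xi_{k+1}=\theta_kd_k$. Suppose also that there is no reset, that $\theta_k\le\omega$, and that $0<w_k\le w_{k+1}\le(1+\rho/2)w_k$. Then*
$$
\sum_{k<T}w_k\,\mathbb E\|\xi_{k+1}\|^2\le6\omega^2\sum_{k<T}w_kV_k .
$$

*Proof.* Put $\zeta_{k+1}=e_{k+1}-(1-\rho_B)e_k$, so that $\mathbb E_k\zeta_{k+1}=0$. Substituting $\widetilde\nabla_k=\nabla f(x_k)+e_k$ and the same identity at $k+1$ in Step 3 gives
$$
\xi_{k+1}=\rho_B^{-1}\zeta_{k+1}+\theta_k\delta_{k+1}+(\rho_B^{-1}-1)(d_k-\delta_{k+1}). \tag{5}
$$
The first claim follows from $\mathbb E_k\delta_{k+1}=d_k$.

For the second, multiply the recursion in Definition 1 by $w_k$ and sum. We have $(1-\rho_M)w_k\le(1-\rho_M/2)w_{k-1}$ and $(1-\rho_F)^{k-\ell}w_k\le(1-\rho_F/2)^{k-\ell}w_\ell$. Therefore
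$$
w_{T-1}\mathcal M_{T-1}+\frac{\rho_M}2\sum_{k<T-1}w_k\mathcal M_k\le\Big(M_1+\frac{2M_2}{\rho_F}\Big)\sum_{k<T}w_kV_k=\rho_M\Theta_2\sum_{k<T}w_kV_k .
$$
By orthogonality, $\mathbb E\|\zeta_{k+1}\|^2=\mathbb E\|e_{k+1}\|^2-(1-\rho_B)^2\,\mathbb E\|e_k\|^2$. Since $w_k-(1-\rho_B)^2w_{k+1}\le2\rho_Bw_k$, it follows that
$$
\sum_{k<T}w_k\mathbb E\|\zeta_{k+1}\|^2\le w_{T-1}\mathcal M_{T-1}+2\rho_B\sum_{k<T-1}w_k\mathcal M_k\le\max\{\rho_M,4\rho_B\}\,\Theta_2\sum_{k<T}w_kV_k .
$$
Jensen's inequality gives $\mathbb E\|\delta_{k+1}\|^2\le V_k$, and (P4) gives $\mathbb E\|d_k-\delta_{k+1}\|^2\le V_k/b$. Applying $\|u+v+w\|^2\le3(\|u\|^2+\|v\|^2+\|w\|^2)$ to (5) yields the claim with the constant $3(\Theta+\omega^2)\le6\omega^2$. $\square$

**Lemma 8 (Extrapolation Bound).** *With the terms of index $-1$ omitted when $k=0$,*
$$
-a_k\mathbb E\langle\xi_{k+1},z_k-x^*\rangle\le a_k\theta_k\,\mathbb E[Q_k-Q_{k+1}]-\Big(\frac{\theta_kA_k}L-\frac{2\theta_k^2a_{k-1}^2}{B_{k-1}}\Big)V_k+\frac{B_{k-1}}8\,\mathbb E\|z_k-z_{k-1}\|^2 .
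$$

*Proof.* By Lemma 7, the left side equals $-a_k\theta_k\mathbb E\langle d_k,z_k-x^*\rangle$. The updates give $a_k(z_k-x_{k+1})=A_k(x_{k+1}-y_k)$ and $A_k(y_k-x_k)=a_{k-1}(z_k-z_{k-1})$. Hence
$$
a_k(z_k-x^*)=a_k(x_{k+1}-x^*)+A_k(x_{k+1}-x_k)-a_{k-1}(z_k-z_{k-1}).
$$
We pair each of the three terms with $d_k$. Expanding the definitions shows that
$$
\langle d_k,x_{k+1}-x^*\rangle=Q_{k+1}-Q_k+D_f(x_{k+1},x_k)\ge Q_{k+1}-Q_k .
$$
By (P1), $\mathbb E\langle d_k,x_{k+1}-x_k\rangle\ge V_k/L$. By Young's inequality,
$$
\theta_ka_{k-1}\langle d_k,z_k-z_{k-1}\rangle\le\frac{2\theta_k^2a_{k-1}^2}{B_{k-1}}\|d_k\|^2+\frac{B_{k-1}}8\|z_k-z_{k-1}\|^2 ,
$$
and $\mathbb E\|d_k\|^2\le V_k$. $\square$

**Lemma 9 (Admissible Schedules).** *Suppose there is a non-decreasing sequence $w_k$ such that, for all $k$:*

- *(a) $\theta_k\le\omega$, $\ a_0\theta_0\le1$ and $a_{k+1}\theta_{k+1}\le a_k(1+\theta_k)$;*
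- *(b) $a_k^2/B_k\le w_k\le\theta_kA_k/(8\omega^2L)$;*
- *(c) $w_{k+1}\le(1+\rho/2)w_k$, unless the estimator is reset between iterations $k$ and $k+1$.*

*Then $\mathbb E\mathcal E_T\le K_0$ for every $T$.*

*Proof.* Since $\theta_k\le\omega$ and $\omega\ge1$, condition (b) implies the hypothesis of Lemma 6. Sum that lemma over $k<T$, take expectations, and insert Lemma 8.

The terms $\|z_k-z_{k-1}\|^2$ from Lemma 8 are cancelled by those from Lemma 6. By (a), the coefficient of each $Q_k$ with $k\ge1$ is non-positive. Apply Lemma 7 on each stretch between resets, conditionally on the past. Since $a_{k-1}^2/B_{k-1}\le w_k$, we obtain
$$
\mathbb E\mathcal E_T\le\mathcal E_0+a_0\theta_0Q_0+\sum_{k<T}\Big(8\omega^2w_k-\frac{\theta_kA_k}L\Big)V_k\le\mathcal E_0+Q_0 .
$$
Finally, $Q_0\le\frac L2\|x_0-x^*\|^2$ and $\frac\mu2\|x_0-x^*\|^2\le F(x_0)-F(x^*)$, so $\mathcal E_0+Q_0\le K_0$. $\square$

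**Proof of Theorems 2 and 3.** Take $w_k=A_k/(8\omega L)$. Condition (b) is immediate from (3). Moreover,
$$
\frac{B_{k+1}}{B_k}\le\frac{A_{k+1}}{A_k}\le1+\frac1\nu .
$$
This gives (c) and also $a_{k+1}\le(1+1/\nu)a_k$. As $\nu\ge\omega$, condition (a) follows. By Lemma 9 and $B_T\ge\mu A_T$, it remains to bound $A_T$ from below.

Since $B_k\ge\mu A_k$, we have $a_k/A_k\ge\min\{1/\nu,\sqrt{\mu/(8\omega L)}\}$. This proves Theorem 3.

For Theorem 2, use $B_k\ge L$. While $A_k<\nu^2/(8\omega)$ we have $a_k=A_k/\nu$. Because $(1+1/\nu)^{T_0}\ge\nu^2/e$, this phase ends by iteration $T_0$. After that, $a_k\ge\sqrt{A_k/(8\omega)}$ and $A_{k+1}\le\frac32A_k$, so
$$
\sqrt{A_{k+1}}-\sqrt{A_k}\ge\frac{a_k}{(1+\sqrt{3/2})\sqrt{A_k}}\ge\frac1{\sqrt{40\omega}} .
$$
Hence $A_T\ge(T-T_0)^2/(40\omega)$. $\square$

**Proof of Theorem 4.** Consider an epoch, and put $r=LA/B\le\omega/64$. From (4),
$$
\frac{a\omega}A=\frac12\Big(\frac\omega r\Big)^{1/3}\ge2. \tag{6}
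$$
Thus $\theta_k\le A/a+\omega/2\le\omega$ throughout the epoch. Every step of the schedule satisfies $a_k\theta_k\le A_k$, and inside an epoch $a_k(1+\theta_k)=A_{k+1}$. This gives (a), including at the ends of epochs.

Inside an epoch, take the constant weight
$$
w_k=\frac{a^2}B=\frac{A^2}{8\omega^2La}.
$$
It satisfies (b) because $A\le A_k$ and $B\le B_k$. It is a fixed multiple of $(A^4/B)^{1/3}$, so it increases from one epoch to the next. By (b) it is at most $A_k/(8\omega L)$, so it also increases at the switch to (3), after which we use the weights of the previous proof. All these jumps occur at resets, so (c) holds.

Lemma 9 and (P3) now give $\mathbb EF(y_T)-F(x^*)\le LR^2/A_T$. Appendix B shows that $A_T\ge X$ for some $T=\mathcal O(\mathcal N(\omega,\kappa,X))$. The bound on resets holds because each epoch has $\lfloor\omega/2\rfloor\ge\omega/4$ iterations. $\square$

## 6 Convergence Rates for Specific Estimators

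By Proposition 1, the choice $\omega=1+16p/\sqrt b$ is valid for all four estimators. The table compares it with the constant $c$ of [8], up to absolute factors. The last two columns give the coefficient of $\sqrt\kappa\log(1/\epsilon)$ in the gradient complexity, for the best $b$ and $p$.

| Estimator | $c$ in [8] | $\omega$ here | Cost in [8] | Cost here |
|---|---|---|---|---|
| SAGA, SVRG | $1+p^2/b$ | $1+p/\sqrt b$ | $n^{2/3}$ | $\sqrt n$ |
| SARAH, SARGE | $p^4$ | $1+p/\sqrt b$ | $n$ | $\sqrt n$ |

**Corollary 10 (Optimal Rates).** *Use SAGA, SVRG, SARAH or SARGE in Algorithm 1, with $b=1$, $p=n$ and $\omega=17n$. The expected number of gradient evaluations needed to reach $\mathbb EF(y_T)-F(x^*)\le\epsilon$ is:*

1. *$\mathcal O\big(n\ln2n+\sqrt{nK_0/\epsilon}\big)$ with the standard schedule;*
2. *$\mathcal O\big(n+(n+\sqrt{n\kappa})\ln_+(K_0/\epsilon)\big)$ with the standard schedule, if $\mu>0$;*
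3. *$\mathcal O(\mathcal N(n,\kappa,X))$ in the setting of Theorem 4.*

*Proof.* Proposition 1 gives $\omega\ge\max\{\sqrt\Theta,2/\rho\}$. An iteration costs $\mathcal O(1)$ evaluations in expectation. The initialisation and each reset cost $\mathcal O(n)$. Now apply Theorems 2, 3 and 4. We have $\mathcal N(17n,\kappa,X)=\mathcal O(\mathcal N(n,\kappa,X))$, because both denominators in (2) are non-decreasing in $n$. $\square$

In the first two statements, SAGA and SARGE compute no full gradient after the initialisation and store no table of points. By Theorem 5, the third statement is optimal.

## 7 The Lower Bound

Replacing $F$ by a positive multiple of $F(\cdot/\beta)$ preserves $n$, $\kappa$ and $X$. We may therefore take $L=2$ and choose $R$ freely. Then $\mu=2/\kappa$ and $\epsilon=2R^2/X$.

Let $\mathcal A$ be a finite set and work in $(\mathbb R^d)^{\mathcal A}$. For $a\in\mathcal A$, let $v_a$ be supported on block $a$, with independent uniform entries $\pm d^{-1/2}$. These *hidden vectors* are independent and orthonormal. Our instances have the form
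$$
f_i(x)=\min_y\Big\{h_i(y)+\tfrac12\|x-y\|^2\Big\}+\tfrac12\langle x,(\Lambda-\mu I)x\rangle,\qquad g(x)=\tfrac\mu2\|x\|^2 . \tag{7}
$$
Each $h_i$ is proper, convex and lower semicontinuous, and depends on the hidden vectors. The matrix $\Lambda$ is fixed and diagonal, with entries in $[\lambda,\mu+1]$, where $\lambda\ge\mu$ and $\lambda>0$. By (P5), each $f_i$ is convex with a $2$-Lipschitz gradient, and $F$ is $\lambda$-strongly convex.

Any query to $f_i$ can be answered from the pair $(y,h_i(y))$, where $y$ minimises $h_i+\chi$ and $\chi$ is a strongly convex quadratic determined by the query. For a value and gradient at $x$, take $\chi=\frac12\|x-\cdot\|^2$. For a proximal query, minimise jointly over the argument of $f_i$ and $y$, and eliminate the former.

**Lemma 11 (Hidden Vectors).** *Suppose that $x^*=\sum_a\alpha_av_a$ with fixed coefficients $\alpha_a$. Let $N_0,\eta,\varrho,\Gamma>0$ and $\mathcal A$ be independent of $d$. Suppose that to every sequence of $\lfloor N_0\rfloor$ indices $i_1,i_2,\dots$ we can attach sets $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq\mathcal A$ and proper, lower semicontinuous convex functions $h^t$, where $S_t$ and the formula for $h^t$ depend only on $i_1,\dots,i_t$, such that:*

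- *(i) $h^t\le h_{i_t}$, the domain of $h^t$ lies in the ball $\|y\|\le\varrho$, and $h^t$ involves only the $v_a$ with $a\in S_t$;*
- *(ii) $h^t(y)=h_{i_t}(y)$ whenever $|\langle v_a,y\rangle|\le\eta$ for all $a\notin S_t$;*
- *(iii) $\sum_{a\notin S}\alpha_a^2\ge\Gamma$, where $S$ is the last of the sets.*

*If $d$ is large enough, then any algorithm making at most $N_0/2$ queries in expectation on each instance has expected error at least $\lambda\Gamma/16$ on some instance.*

*Proof.* Modify the algorithm to make exactly $\lfloor N_0\rfloor$ queries. If it needs more, stop it and output $0$. If it needs fewer, add dummy queries.

Consider the *ideal run*, in which query $t$ is answered using $h^t$ in place of $h_{i_t}$. Let $y^t$ be the minimiser of $h^t+\chi$ used in that answer. By induction on $t$, the ideal run up to time $t$ is a function of the seed and the vectors indexed by $S_t$. Given these, the remaining vectors are still independent and uniform.

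For a fixed $y$ we have $\mathbb E\langle v_a,y\rangle^2=\|y_a\|^2/d$. By Markov's inequality, outside an event of probability at most $N_0\varrho^2/(d\eta^2)+2|\mathcal A|/d$,
$$
|\langle v_a,y^t\rangle|\le\eta\quad(\text{all }t,\ a\notin S_t),\qquad\langle v_a,\hat x\rangle^2\le\tfrac12\|\hat x_a\|^2\quad(a\notin S).
$$
Choose $d$ so that this probability is at most $1/4$.

On the good event, (i) and (ii) show that $y^t$ also minimises $h_{i_t}+\chi$, with the same value. The real run therefore coincides with the ideal one. Moreover, $\|\hat x_a-\alpha_av_a\|^2\ge\alpha_a^2/2$ for $a\notin S$, so $F(\hat x)-F(x^*)\ge\lambda\Gamma/4$ by strong convexity.

The original algorithm exceeds $N_0$ queries with probability at most $1/2$. Its error is thus at least $\lambda\Gamma/4$ with probability at least $1/4$. Averaging over the hidden vectors proves the claim. $\square$

The first construction gives the $n\log\log n$ term. It has $K$ levels. At level $j$, the $n$ components push in $n$ orthogonal directions with force $\sigma_j$, so the average force is $\sigma_j/\sqrt n$. Level $j+1$ stays invisible until a constant fraction of these directions is known. The gate that hides it pushes back on level $j$ with a force of order $\sigma_{j+1}^2$. We can therefore afford $\sigma_{j+1}^2\approx\sigma_j/\sqrt n$, and this recursion takes about $\log\log n$ steps to reach its fixed point.

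**Lemma 12 (Coupled Chain).** *In the setting of Theorem 5, let $K\ge2$ be an integer with $n^{2^{-K}}\ge1024Kn/Y$. Then $N>\frac12(K-1)\lfloor n/64\rfloor$.*

*Proof.* **The instance.** Let $\mathcal A=\{1,\dots,n\}\times\{1,\dots,K\}$. Write $y_j$ for the part of $y$ in the blocks $(\cdot,j)$, which form level $j$. For $j\le K$ put
$$
u_j=\frac1{\sqrt n}\sum_{i=1}^nv_{ij},\qquad\sigma_j=\frac{n^{2^{-j}}}{16\sqrt n},
$$
and set $\sigma_{K+1}=0$. The hypothesis gives $n^{2^{-K}}\ge16$. Hence $n^{-1/2}\le\sigma_j\le1/16$ for $j\le K$. For $j<K$ we also have $\sigma_j\ge16\sigma_{j+1}$ and $16\sigma_{j+1}^2=\sigma_j/\sqrt n$.

Define
$$
h_i(y)=-\sigma_1\langle v_{i1},y\rangle+\sum_{j=2}^K\sigma_j\Big(8\sigma_j\big(\langle u_{j-1},y\rangle-\tfrac12\big)-\langle v_{ij},y\rangle\Big)_+
$$
if $\max_j\|y_j\|\le2$, and $h_i(y)=+\infty$ otherwise. Let $\Lambda$ act on level $j$ as multiplication by
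$$
\lambda_j=\sigma_j/\sqrt n-8\sigma_{j+1}^2 .
$$
For $j<K$ this equals $\sigma_j/(2\sqrt n)$. All $\lambda_j$ are at most $1$, and the smallest is $\lambda=\lambda_K=n^{2^{-K}}/(16n)$. By hypothesis $\lambda\ge64K/Y$. Thus $\lambda\ge\mu$, as (7) requires.

**The minimiser.** We claim that $x^*=\sum_ju_j$, so that $R^2=K$. Put
$$
s_i=\sum_{j=1}^K\big(8\sigma_{j+1}^2u_j-\sigma_jv_{ij}\big),\qquad y=\sum_{j=1}^Ku_j-s_i .
$$
Then $y_j=(1-8\sigma_{j+1}^2)u_j+\sigma_jv_{ij}$. It follows that
$$
\|y_j\|<2,\qquad\langle u_j,y\rangle>\tfrac34,\qquad\langle v_{ij},y\rangle\le n^{-1/2}+\sigma_j\le2\sigma_j .
$$
So every hinge in $h_i$ is strictly positive at $y$, and $\nabla h_i(y)=s_i$. By (P5), the envelope of $h_i$ has gradient $s_i$ at $\sum_ju_j$. Since $\frac1n\sum_is_i=-\sum_j\lambda_ju_j$, the gradient of $F$ vanishes there.

**What the queries reveal.** Let $N_0=(K-1)\lfloor n/64\rfloor$, and split the queries into $K-1$ consecutive rounds of equal length. Suppose query $t$ lies in round $j$. Let $S_t$ consist of all levels below $j$, together with the pairs $(i,j)$ such that $i$ has been queried in round $j$ up to and including time $t$. Obtain $h^t$ from $h_{i_t}$ by deleting the hinges with index greater than $j$. Then (i) holds with $\varrho=2\sqrt K$.

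Take $\eta=1/(8\sqrt n)$. Let $y$ lie in the domain and satisfy the condition in (ii), and let $l>j$. At most $n/64$ indices of level $l-1$ belong to $S_t$. By the Cauchy–Schwarz inequality,
$$
\langle u_{l-1},y\rangle\le\tfrac18\|y_{l-1}\|+\sqrt n\,\eta\le\tfrac38 .
$$
The argument of hinge $l$ is therefore at most $-\sigma_l+\eta<0$, which proves (ii).

Level $K$ is never revealed, so (iii) holds with $\Gamma=1$. Finally, $\lambda/16\ge4K/X>\epsilon$. Lemma 11 gives $N>N_0/2$. $\square$

The second construction gives the other three terms of (2).

**Lemma 13 (Parallel Chains).** *In the setting of Theorem 5, let $\lambda\in[\mu,\mu+1]$ and an integer $k\ge0$ satisfy $\lambda X>128\,(1+\sqrt{2n\lambda})^{4k}$. Then $N>n(k+1)/12$.*

*Proof.* **The instance.** Put $n'=\lfloor n/2\rfloor$, $K=2k+2$, $\mathcal A=\{1,\dots,n'\}\times\{1,\dots,K\}$ and $\Lambda=\lambda I$. Let $q\in(0,1)$ solve $(1-q)^2=2n\lambda q$. Then $q^{-1/2}\le1+\sqrt{2n\lambda}$. Set
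$$
\delta=(1-q)q^K,\qquad\pi_j=(1-q)(q^{j-1}-q^K),\qquad\beta=q+\pi_1/2 .
$$
For each chain $c\le n'$, write $t_{cj}=\langle v_{cj},y\rangle$ and define the half-spaces
$$
H_{c1}=\{t_{c1}\ge\beta\},\qquad H_{cj}=\{t_{c,j-1}-t_{cj}\le\delta\}\quad(2\le j\le K).
$$
Let $C_{2c-1}$ be the intersection of the $H_{cj}$ with $j$ odd, and $C_{2c}$ the intersection of those with $j$ even. If $n$ is odd, let $C_n$ be the whole space.

Put $x^*=\sum_{c,j}q^jv_{cj}$. Choose a closed ball about the origin that contains the projection of $x^*$ onto every $C_i$. Its radius $\varrho$ can be taken independent of $d$ and of the signs. Let $h_i$ be the indicator function of the intersection of $C_i$ with this ball.

**The minimiser.** At $x^*$, the envelope of $h_i$ has the same gradient as $\frac12\operatorname{dist}^2(\cdot,C_i)$. The half-spaces defining any one $C_i$ have orthogonal normals. The two squared distances of chain $c$ therefore contribute
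$$
\frac12(\beta-t_{c1})_+^2+\frac14\sum_{j=2}^K(t_{c,j-1}-t_{cj}-\delta)_+^2 .
$$
Since $\pi_{K+1}=0$, the derivative of this expression in $t_{cj}$ at $x^*$ is $-\frac12(\pi_j-\pi_{j+1})=-n\lambda q^j$ for every $j\le K$. Hence $\nabla F(x^*)=0$, and $R^2=n'\sum_{j\le K}q^{2j}$.

**What the queries reveal.** Give each chain a depth, initially $0$. A query to a component of that chain raises its depth by one if the depth is below $K$ and differs in parity from the component's index. Let $S_t$ contain the pairs $(c,j)$ with $j$ at most the depth of $c$ after query $t$. Obtain $h^t$ from $h_{i_t}$ by dropping the half-spaces whose index exceeds this depth. Then (i) holds.

By parity, the index of a dropped half-space exceeds the depth by at least two. Such a half-space involves only unrevealed vectors, so (ii) holds with $\eta=\delta/2$.

Let $N_0=n'(k+1)/2$. After $\lfloor N_0\rfloor$ queries, at least $n'/2$ chains have depth at most $k$. The sum in (iii) is then at least
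$$
\frac{n'}2\sum_{j=k+1}^Kq^{2j}\ge\frac14q^{2k}R^2=\Gamma .
$$
By hypothesis, $\lambda\Gamma/16>2R^2/X=\epsilon$. Lemma 11 gives $N>N_0/2\ge n(k+1)/12$. $\square$

**Proof of Theorem 5.** Apply Lemma 13 with $\lambda=\max\{\mu,512/X\}$ and the largest admissible $k$. This gives
$$
N\ge\frac n{12}\max\Big\{1,\ \frac{\ln(\lambda X/128)}{4\ln(1+\sqrt{2n\lambda})}\Big\}. \tag{8}
$$
We use the inequalities $1/t\le1/\ln(1+t)\le1+1/t$ in two cases.

- If $X\le256\kappa$, then $\lambda=512/X$, and (8) gives $N=\Omega(n+\sqrt{nX})$. The last term of (2) vanishes unless $\kappa<X$, and in that case it is $\mathcal O(n+\sqrt{n\kappa})$.
- If $X>256\kappa$, then $\lambda=2/\kappa$ and $\ln(\lambda X/128)\ge\frac14\ln(X/\kappa)$. So (8) dominates the last term of (2), which is itself at least $\sqrt{n\kappa}$.

In both cases, $N$ is at least a constant multiple of the first, third and fourth terms of (2).

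The second term is $n\ln P$, where $P=\ln(2n)/\ln(2n/Y)$. If $P<160$, this is $\mathcal O(n)$. Otherwise let $K=\lfloor\log_4(P/10)\rfloor\ge2$. Since $\ln(2n/Y)\ge\ln2$ and $\ln2n\le2\ln n$,
$$
\ln\frac{1024Kn}Y\le(10+\log_2K)\ln\frac{2n}Y\le5\cdot2^K\,\frac{\ln2n}P\le2^{-K}\ln n .
$$
So Lemma 12 applies, and in particular $n\ge64$. It gives $N=\Omega(n\ln P)$. $\square$

## 8 Conclusion

The MSEB property is enough for optimal acceleration, and no snapshot point is needed. Corollary 10 and Theorem 5 show that the randomised oracle complexity of (1) is of order $\mathcal N(n,\kappa,X)$ whenever $n\ge2$, $\mu\le L$ and $\epsilon\le LR^2/512$. Each of SAGA, SVRG, SARAH and SARGE attains it.

Our optimality statement concerns the total number of gradient evaluations, and it is achieved with $b=1$. For larger batches and $p=n/b$ we obtain $\omega\asymp1+n/b^{3/2}$, whereas Katyusha achieves $1+n/b^2$. We have not closed this gap for general MSEB estimators.

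## References

[1] Z. Allen-Zhu. Katyusha: the first direct acceleration of stochastic gradient methods. arXiv:1603.05953.

[2] Z. Allen-Zhu, L. Orecchia. Linear coupling: an ultimate unification of gradient and mirror descent. ITCS, 2017.

[3] F. Alvarez, H. Attouch, J. Bolte, P. Redont. A second-order gradient-like dissipative dynamical system with Hessian-driven damping. J. Math. Pures Appl., 2002.

[4] H. Attouch, Z. Chbani, J. Fadili, H. Riahi. First-order optimization algorithms via inertial systems with Hessian driven damping. Math. Program., 2022.

[5] H. Bauschke, P. Combettes. *Convex Analysis and Monotone Operator Theory in Hilbert Spaces.* Springer, 2011.

[6] Y. Carmon, A. Jambulapati, Y. Jin, A. Sidford. RECAPP: crafting a more efficient Catalyst for convex optimization. arXiv:2206.08627.

[7] A. Defazio, F. Bach, S. Lacoste-Julien. SAGA: a fast incremental gradient method with support for non-strongly convex composite objectives. NeurIPS, 2014.

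[8] D. Driggs, M. J. Ehrhardt, C.-B. Schönlieb. Accelerating variance-reduced stochastic gradient methods. arXiv:1910.09494.

[9] D. Driggs, J. Liang, C.-B. Schönlieb. On biased stochastic gradient estimation. JMLR, 2022.

[10] Y. Han, G. Xie, Z. Zhang. Lower complexity bounds of finite-sum optimization problems: the results and construction. arXiv:2103.08280.

[11] R. Hannah, Y. Liu, D. O'Connor, W. Yin. Breaking the span assumption yields fast finite-sum minimization. arXiv:1805.07786.

[12] S. Ilandarideva, A. Juditsky, G. Lan, T. Li. Accelerated stochastic approximation with state-dependent noise. Preprint, 2023.

[13] R. Johnson, T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. NeurIPS, 2013.

[14] P. Joulani, A. Raj, A. György, C. Szepesvári. A simpler approach to accelerated optimization: iterative averaging meets optimism. ICML, 2020.

[15] D. Kovalev, S. Horváth, P. Richtárik. Don't jump through hoops and remove those loops: SVRG and Katyusha are better without the outer loop. arXiv:1901.08689.

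[16] G. Lan, Z. Li, Y. Zhou. A unified variance-reduced accelerated gradient method for convex optimization. arXiv:1905.12412.

[17] G. Lan, Y. Zhou. Random gradient extrapolation for distributed and stochastic optimization. arXiv:1711.05762.

[18] H. Lin, J. Mairal, Z. Harchaoui. A universal catalyst for first-order optimization. NeurIPS, 2015.

[19] H. Liu, T. Guo, C. Han. Relating checkpoint update probabilities to momentum parameters in single-loop variance reduction methods. arXiv:2601.02899.

[20] Y. Nesterov. *Introductory Lectures on Convex Optimization.* Kluwer, 2004.

[21] L. M. Nguyen, J. Liu, K. Scheinberg, M. Takáč. SARAH: a novel method for machine learning problems using stochastic recursive gradient. arXiv:1703.00102.

[22] C. Song, Y. Jiang, Y. Ma. Variance reduction via accelerated dual averaging for finite-sum optimization. arXiv:2006.10281.

[23] A. Tyurin, Q. Pham, V. Khrulkov, I. Oseledets. LongTails: automated research in optimization. arXiv:2611.13872.

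[24] B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. arXiv:1605.08003.

[25] Y. Yu, L. Chen, M. Feng. Variance-reduced stochastic Hessian-driven Nesterov acceleration with Adam-style preconditioning. arXiv:2611.11277.

[26] H. Yuan, Y. Liu, S. Wu, X. Zhou, Q. Gu. MARS: unleashing the power of variance reduction for training large models. Preprint, 2024.

[27] K. Zhou et al. Direct acceleration of SAGA using sampled negative momentum. arXiv:1806.11048.

## Appendix A: Proofs for SAGA, SVRG, SARAH and SARGE

We prove Proposition 1. The arguments follow [8], with smaller constants for the biased estimators.

**SAGA and SVRG.** Both estimators are unbiased, so $\rho_B=1$. Let
$$
U_k=\frac1n\sum_{i=1}^n\mathbb E\|\nabla f_i(x_{k+1})-\phi_k^i\|^2,\qquad U_{-1}=0 .
$$
By (P4), $\mathbb E\|e_{k+1}\|^2\le U_k/b$. Given $x_k$ and the past, each entry $\phi^i$ is overwritten with $\nabla f_i(x_k)$ with probability $1/p$. Young's inequality therefore gives
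$$
U_k\le(1+2p)V_k+\Big(1+\frac1{2p}\Big)\Big(1-\frac1p\Big)U_{k-1}\le3pV_k+\Big(1-\frac1{2p}\Big)U_{k-1}. \tag{9}
$$
We may take $M_1=3p/b$, $M_2=0$, $\rho_M=1/(2p)$ and $\rho_F=1$. Then $\Theta=1+24p^2/b$.

**SARAH.** With probability $1/p$ the new error is zero. Otherwise it is $e_k$ plus a centred sampling error, whose mean square is at most $V_k/b$ by (P4). Hence
$$
\mathbb E_ke_{k+1}=\Big(1-\frac1p\Big)e_k,\qquad\mathbb E\|e_{k+1}\|^2\le\Big(1-\frac1p\Big)\Big(\mathbb E\|e_k\|^2+\frac{V_k}b\Big).
$$
We may take $M_1=1/b$, $M_2=0$, $\rho_M=\rho_B=1/p$ and $\rho_F=1$. Then $\Theta\le1+5p^2/b$.

**SARGE.** Here $e_{k+1}=(1-1/p)e_k+\zeta_{k+1}$, where $\zeta_{k+1}$ is the centred sampling error of the vectors $s_k^i-\psi_k^i$. Since $s_k^i=(1-1/p)\Delta_k^i+\nabla f_i(x_{k+1})/p$, we can write
$$
\psi_k^i=\Big(1-\frac1p\Big)\alpha_k^i+\frac1p\phi_k^i .
$$
In this decomposition $\phi_k^i$ is the SAGA table, and $\alpha_k^i$ is the most recently sampled $\Delta_\ell^i$, initially zero. Put
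$$
W_k=\frac1n\sum_{i=1}^n\mathbb E\|\alpha_k^i\|^2,\qquad Z_k=\sum_{\ell=0}^k\Big(1-\frac1{2p}\Big)^{k-\ell}V_\ell .
$$
The recursion $W_{k+1}=(1-1/p)W_k+V_k/p$ gives $W_k\le2Z_k/p$, and (9) gives $U_k\le3pZ_k$. By (P4),
$$
\mathbb E\|\zeta_{k+1}\|^2\le\frac3b\Big(V_k+W_k+\frac{U_k}{p^2}\Big)\le\frac3bV_k+\frac{15}{bp}Z_k .
$$
Also $\mathbb E\|e_{k+1}\|^2=(1-1/p)^2\,\mathbb E\|e_k\|^2+\mathbb E\|\zeta_{k+1}\|^2$. We may take $M_1=3/b$, $M_2=15/(bp)$, $\rho_M=\rho_B=1/p$ and $\rho_F=1/(2p)$. Then $\Theta_2=63p/b$ and $\Theta\le1+253p^2/b$. $\square$

## Appendix B: Growth of the Weights Under the Reset Schedule

We show that $A_k$ reaches $X$ within $\mathcal O(\mathcal N(\omega,\kappa,X))$ iterations. In this appendix $Y=\min\{\omega,\kappa,X\}$. The ratio $r_k=LA_k/B_k$ satisfies $r_k\le\min\{A_k,\kappa\}$. By (6) and $\lfloor\omega/2\rfloor\ge\omega/4$, an epoch that starts with weight $A$ and ratio $r$ ends with weight
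$$
A'\ge A\Big(1+\frac18\Big(\frac\omega r\Big)^{1/3}\Big)\ge\frac32A . \tag{10}
$$

**Reaching $Y/1024$.** While $A_k<Y/1024$ we have $r_k<\omega/64$, so only epochs are run. Put $u=\omega/(512A)$ and $u'=\omega/(512A')$. Using $r\le A$ in (10) gives $u'\le u^{2/3}$. After $s$ epochs, therefore, $\ln u\le(2/3)^s\ln2\omega$. The condition $A\ge Y/1024$ is equivalent to $u\le2\omega/Y$, so it holds after at most
$$
1+\log_{3/2}\frac{\ln2\omega}{\ln(2\omega/Y)}
$$
epochs. This accounts for the first two terms of $\mathcal N(\omega,\kappa,X)$.

**Reaching $Y$.** By (10), two full epochs more than double the weight. Under (3), where now $\nu=\omega$, we have $a_k/A_k=\min\{1/\omega,(8\omega r_k)^{-1/2}\}$. In either phase, passing from a weight $A$ to $2A$ takes
$$
\mathcal O\big(\omega+\sqrt{\omega\min\{A,\kappa\}}\big) \tag{11}
$$
iterations. Since $Y\le\omega$, the weight $Y$ is reached after $\mathcal O(\omega)$ further iterations. If $X=Y$, we are done.

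**Reaching $X$.** Assume now that $X>Y$, so that $Y=\min\{\omega,\kappa\}$.

If $\kappa>\omega/64$, then $Y\ge\omega/64$, and (11) is $\mathcal O(\sqrt{\omega\min\{A,\kappa\}})$ for every $A\ge Y$. Summing over the doublings from $Y$ to $X$ gives
$$
\mathcal O\big(\sqrt{\omega\min\{X,\kappa\}}+\sqrt{\omega\kappa}\,\ln_+(X/\kappa)\big).
$$
This is of the required order, because $\sqrt{\omega\kappa}\le\omega/\ln(1+\sqrt{\omega/\kappa})$.

If $\kappa\le\omega/64$, then $Y=\kappa$ and the epochs never stop. By (10), each one increases $\ln A$ by at least $\ln(1+\frac18(\omega/\kappa)^{1/3})$, which is $\Omega(\ln(1+\sqrt{\omega/\kappa}))$. Hence
$$
\mathcal O\Big(1+\frac{\ln(X/\kappa)}{\ln(1+\sqrt{\omega/\kappa})}\Big)
$$
further epochs suffice. $\square$
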